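\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Theorem}{Theorem}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}

\title{A Note on Knots with Many Common Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that there is no uniform bound on the number of Dehn surgeries that two distinct knots in $S^3$ can share. More precisely, let $R$ be a nonempty finite set consisting of slopes $1/n$ and at most one further nonzero integer. We construct arbitrarily many knots, any two of which have the same $r$ surgery if and only if $r\in R$. Pairs of knots sharing four surgeries are due to Kegel and Piccirillo \cite{KP}.
\end{abstract}

\maketitle

\section{Introduction}

Dehn surgery assigns a closed oriented $3$-manifold $S^3_r(K)$ to a knot $K\subset S^3$ and a slope $r\in\Q$. We say that two knots $K$ and $K'$ \emph{share} the slope $r$ if there is an orientation-preserving homeomorphism from $S^3_r(K)$ to $S^3_r(K')$. The first examples of distinct knots with a common surgery were found by Lickorish \cite{Lickorish} and Brakes \cite{Brakes}. Every integer slope is shared by some infinite family of knots \cite{AJLO}, and Hayden, Piccirillo and Wakelin \cite{HPW} proved that every rational slope is shared by some pair of distinct knots.

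For a fixed knot, such coincidences are limited. Lackenby \cite{Lackenby} showed that $K$ shares the slope $p/q$ with no other knot if $|p|\leq |q|$ and $|q|$ is large enough, and Sorya \cite{Sorya} removed the condition on $p$. How large $|q|$ must be depends on $K$; see \cite{SW}.

It was a folk conjecture that two distinct knots share at most one slope. Kegel and Piccirillo \cite{KP} disproved it with pairs of knots that share four, which to our knowledge is the largest number obtained so far. This leaves open the question of a uniform bound: is there an integer $N$ such that any two knots sharing $N$ slopes are isotopic? We show that there is not, and that the set of shared slopes can be prescribed exactly.

\begin{Theorem}
Let $R\subset\Q$ be a nonempty finite set whose elements have the form $1/n$, $n\in\Z$, with at most one exception, which is an integer $a$ with $|a|\geq 2$. For every $m\geq 2$ there are knots $K_1,\dots,K_m\subset S^3$ such that, for $i\neq j$, the knots $K_i$ and $K_j$ share a slope $r\in\Q$ if and only if $r\in R$.
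\end{Theorem}

\noindent In particular, for every $N\geq 1$ there are distinct knots sharing exactly $N$ slopes. By Lackenby's theorem, the finiteness of $R$ cannot be dropped. Our knots are untwisted Whitehead doubles or, if $R$ contains the exceptional slope $a$, cables of such doubles.

Our argument has a point in common with Hom's note \cite{Hom} on cabling and $L$-space surgeries. There, a surgery on a satellite knot is given a second description by cutting along the companion torus,
$$S^3_{pq}(K_{p,q})=L(p,q)\#S^3_{q/p}(K),$$
and the two descriptions are compared using the rank of $\widehat{HF}$. We give a second description of this kind for all slopes in $R$ at once, and the displayed identity itself supplies the slope $a$. The comparison, however, needs a different invariant. Our manifolds differ by regluing along tori by $-1$, an operation that does not change the rank of $\widehat{HF}$ \cite{HRW}, so we keep track of signs in the JSJ decomposition instead. The use of splicing to produce common surgeries goes back to Brakes \cite{Brakes} and was developed in \cite{Wakelin, SW}. For the description of JSJ decompositions of knot exteriors by splicing, see Budney \cite{Budney}.

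We do not know whether a uniform bound holds for hyperbolic knots, or whether one holds when only integer slopes are counted.

\section{Proof of Theorem}

The exterior of each of our knots is a chain of link exteriors, with the knot at the left end. Read from right to left, the chain describes an iterated satellite knot. After a surgery with slope in $R$ it can also be read from left to right, and then, up to a lens space summand, each initial segment is a knot exterior. We arrange that certain of these initial segments are exteriors of invertible knots, so that the rest of the chain can be reattached with the opposite orientation without changing the manifold. To do this for many slopes at once, we use an operation on knots that behaves like a commutator: its output is invertible if its first input is, or if its two inputs agree. For a slope outside $R$ the inputs never agree, and the orientations can be recovered.

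All knots and links are oriented, and $-K$ denotes the reverse of $K$. The exterior of a link $L$ is written $X(L)$, and each of its boundary tori carries a meridian $\mu$ and a Seifert longitude $\lambda$. A knot $K$ is \emph{invertible} if it is isotopic to $-K$. Equivalently, some orientation-preserving self-homeomorphism of $X(K)$ acts as $-1$ on $H_1(\partial X(K))$. To \emph{splice} two link exteriors with sign $\eps=\pm1$ is to glue them along one boundary torus of each so that $\mu=\eps\lambda'$ and $\lambda=\eps\mu'$. The sign is $+1$ unless we say otherwise. Splicing $X(K)$ with sign $-1$ is the same as splicing $X(-K)$ with sign $+1$.

The proof rests on the following facts.

\begin{enumerate}
\item \label{blocks} Suppose that all linking numbers of a link $L$ vanish and that $k$ is an unknotted component. Splicing a knot exterior $X(A)$ to $X(L)$ along $k$ gives the exterior of a link in $S^3$, namely the satellite of $A$ whose pattern is $L-k$ in the solid torus $X(k)$. The meridians, longitudes and linking numbers of the remaining components are unchanged.

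A \emph{block} is the exterior of a two-component link with unknotted components and linking number zero, with its boundary tori labeled \emph{left} and \emph{right}. Thus splicing a knot exterior to either side of a block gives a knot exterior. If $E$ is a block, we write $E(A)$ for the knot whose exterior is obtained by splicing $X(A)$ to the left side of $E$.

\item \label{borromean} Let $b_0$ be the curve in the $xy$-plane with polar equation $\rho=2^{\sin^2\theta}$, oriented by increasing $\theta$. Let $b_1$ and $b_2$ be its images under $(x,y,z)\mapsto(z,x,y)$ and under the square of this map. Then $b_0\cup b_1\cup b_2$ is the Borromean rings, whose exterior $B$ is hyperbolic \cite{Thurston}. Consider the orientation-preserving homeomorphisms of $S^3=\mathbb{R}^3\cup\{\infty\}$ given by
$$(x,y,z)\mapsto(-x,y,-z)\qquad\textup{and}\qquad (x,y,z)\mapsto\frac{2(-y,-x,z)}{x^2+y^2+z^2}.$$
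The first reverses $b_0$ and $b_1$ and preserves the orientation of $b_2$. The second reverses $b_0$ and exchanges $b_1$ and $b_2$ as oriented curves.

For a knot $J$, let $D_J$ be the result of splicing $X(J)$ to $B$ along $b_2$, with $b_1$ on the left and $b_0$ on the right. This is a block, because $b_0\cup b_2$ and $b_1\cup b_2$ are unlinks. The two symmetries give $D_J(-A)=-D_J(A)$ and $D_A(J)=-D_J(A)$. Therefore
\begin{equation}\label{commutator}
D_J(A)\textup{ is invertible if $A$ is invertible or if $A=J$.}
\end{equation}
On the other hand, Milnor's triple linking number of the Borromean rings is $\pm1$, and it changes sign when one component is reversed \cite{Milnor}. So an orientation-preserving homeomorphism of $S^3$ taking each $b_i$ to itself reverses an even number of them.

\item \label{rigid} The knot $8_{17}$ has unknotting number one, and it is not invertible \cite{Kawauchi}. Hence there is a block $G$ whose left component is a crossing circle and whose right component becomes $8_{17}$ after a $\pm1$ surgery on that circle. Since this surgery changes the knot type, the link is not split. So $G$ is irreducible and has incompressible boundary.

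No orientation-preserving self-homeomorphism of $G$ acts as $\pm1$ on the homology of the left torus and as $-1$ on that of the right torus, for it would extend over the surgery and invert $8_{17}$. We write $G^*$ for $G$ with the labels left and right exchanged.

\item \label{invert} Given knots $A_1,\dots,A_N$, there are non-invertible knots $J_1,\dots,J_N$ such that
$$D_{J_N}\cdots D_{J_1}(A_i)\textup{ is invertible for every $i$.}$$
Indeed, suppose that $J_1,\dots,J_{i-1}$ have been chosen, and let $A=D_{J_{i-1}}\cdots D_{J_1}(A_i)$. Set $J_i=A$ if $A$ is not invertible, and $J_i=8_{17}$ otherwise. By \eqref{commutator}, $D_{J_i}(A)$ is invertible in both cases, and it remains so when the later blocks are applied.

\item \label{root} Let $k\cup c$ be the Whitehead link. If $R$ contains the exceptional slope $a$, put $p=|a|$ and $q=a/|a|$, and let $u$ be the $(p,q)$-cable of $k$. Otherwise put $p=1$ and $u=k$. In both cases $u$ is unknotted in $S^3$ and has linking number zero with $c$. For $r\in\Q$, let $V_r$ and $W_r$ be the results of $r$ surgery on $k$ and on $u$, respectively, in the solid torus $X(c)$. If $r=b/n$ in lowest terms, both have first homology $\Z\oplus\Z/b$. If $r=1/n$, both are exteriors of knots in $S^3$, with the meridian and longitude of $c$.

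The knot $c$ bounds a genus one surface disjoint from a neighborhood of $k$ containing $u$. For a suitable choice of clasp, its Seifert matrix is $\left(\begin{smallmatrix}-1&1\\0&0\end{smallmatrix}\right)$, in a basis of curves that link $k$ zero times and once, respectively. A $1/n$ surgery on $k$ or on $u$ changes the last entry to $-n$ or $-np^2$. The Alexander polynomials of $V_{1/n}$ and $W_{1/n}$ are therefore
\begin{equation}\label{alexander}
1+n(t-2+t^{-1})\qquad\textup{and}\qquad 1+np^2(t-2+t^{-1}).
\end{equation}

By a theorem of Scharlemann \cite{Scharlemann}, if a knot in a solid torus does not lie in a ball and has a reducible surgery, then it is a cable. The Whitehead link is hyperbolic, so every $V_r$ is irreducible. By its homology and \eqref{alexander}, $V_r$ is not a solid torus, so its boundary is incompressible. When $p>1$, the classification of surgeries on cables \cite[Section 7]{Gordon} gives
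$$W_a=L(p,q)\#V_{1/a}.$$
It also shows that, for $r\neq a$, the manifold $W_r$ is either $V_{r/p^2}$ or the union of $X(k\cup c)$ and a Seifert fibered space with incompressible boundary.

For $r\in R$, define a knot $A_r$ by $X(A_r)=W_r$ if $r$ has the form $1/n$, and by $X(A_a)=V_{1/a}$. Each $A_r$ is nontrivial. If $r\notin R$, then $W_r$ is irreducible with incompressible boundary, and
\begin{equation}\label{different}
W_r\textup{ is not homeomorphic to $X(A_{r'})$ for any $r'\in R$.}
\end{equation}
To see \eqref{different}, note that homology would force $r=1/n$. Then \eqref{alexander} would give either $r=r'$ or $np^2=a$, and the latter is impossible since $0<|a|=p<p^2$.

\item \label{markers} The pretzel knots $P(3,5,n)$, with $n\geq7$ odd, are non-invertible \cite{Trotter}. They are hyperbolic, being prime alternating knots that are not torus knots \cite{Menasco}. They are chiral, since they have signature $\pm2$, and their exteriors are distinguished by their determinants.

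All but finitely many $V_r$ are hyperbolic \cite{Thurston}, and so consist of a single JSJ piece. No $V_r$ is itself the exterior of a non-invertible knot, because a strong inversion of the Whitehead link extends over every surgery. By (\ref{root}), we can therefore choose two different knots $C_0$ and $C$ from this pretzel family so that neither exterior is homeomorphic to a JSJ piece of $G$, of $X(8_{17})$, of any $X(A_r)$ with $r\in R$, or of any $W_r$ with $r\notin R$.

\item \label{jsj} Suppose that a closed $3$-manifold is assembled from irreducible manifolds with incompressible torus boundary, none of them $T^2\times I$, and that each gluing torus has a hyperbolic piece on at least one side. Then the manifold is irreducible, and its JSJ tori are the gluing tori together with the JSJ tori of the pieces. Any homeomorphism between two such manifolds can be isotoped to carry the JSJ decomposition of one to that of the other \cite{JS, Johannson}.
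\end{enumerate}

\medskip
\noindent We now construct the knots. Let $N=|R|$, and choose $s$ with $2^s\geq m$. We build a sequence of blocks from left to right. It begins with $D_{C_0}$, which is followed by $s$ \emph{stages}, each of the form
$$G^*,\quad D_{8_{17}},\quad G,\quad D_{J_1},\quad\dots,\quad D_{J_N}.$$
The knots $J_1,\dots,J_N$ depend on the stage and are chosen as follows. Suppose that the sequence has been defined up to and including the block $G$ of the $i$th stage. Apply all of these blocks, in order, to each of the knots $A_r$, $r\in R$, and choose $J_1,\dots,J_N$ by applying (\ref{invert}) to the $N$ resulting knots. Let $A_{r,i}$ be the knot obtained from $A_r$ by applying all blocks up to the end of the $i$th stage. By construction, $A_{r,i}$ is invertible for every $r\in R$ and every $i$.

Given $\eps=(\eps_1,\dots,\eps_s)\in\{\pm1\}^s$, splice the blocks together in order and splice $X(C)$ to the right end. Use the sign $\eps_i$ along the torus $T_i$ at the right end of the $i$th stage, and the sign $+1$ everywhere else. Applying (\ref{blocks}) from right to left, we see that the result is the exterior of a knot $Z_\eps$. The splice of $X(c)$ and $X(Z_\eps)$ is $S^3$, and we let $K_\eps$ be the image of $u\subset X(c)$. Thus $K_\eps$ is a Whitehead double of $Z_\eps$, or the $(p,q)$-cable of one. Since $u$ has linking number zero with $c$, its Seifert longitude is unchanged, and for every $r\in\Q$ we have
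\begin{equation}\label{two}
S^3_r(K_\eps)=W_r\cup X(Z_\eps),
\end{equation}
where the gluing exchanges the meridian and longitude of $c$ with those of $Z_\eps$. We will show that the $2^s$ knots $K_\eps$ satisfy the conclusion of the theorem.

\medskip
\noindent Suppose first that $r\in R$. By (\ref{root}), $W_r$ is $X(A_r)$, except that for $r=a$ it has an additional summand $L(p,q)$. This summand does not depend on $\eps$, and we set it aside. Reading \eqref{two} from left to right, the part to the left of $T_1$ is $X(A_{r,1})$.

Assume that the part to the left of $T_i$ has been identified with $X(A_{r,i})$, preserving meridian and longitude. Since $A_{r,i}$ is invertible, we may replace $\eps_i$ by $+1$ without changing the oriented manifold. If $i<s$, the part to the left of $T_{i+1}$ is then $X(A_{r,i+1})$. By induction, $S^3_r(K_\eps)$ is the splice of $X(A_{r,s})$ and $X(C)$, together with the summand $L(p,q)$ when $r=a$. This oriented manifold does not depend on $\eps$, so all of the knots $K_\eps$ share the slope $r$.

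\medskip
\noindent Now suppose that $r\notin R$ and that $h\colon S^3_r(K_\eps)\to S^3_r(K_{\eps'})$ is a homeomorphism. We must show that $\eps=\eps'$.

We first locate the JSJ pieces. Each knot $J$ chosen in (\ref{invert}) is either $8_{17}$ or is obtained from some $A_{r'}$, $r'\in R$, by applying an initial segment of our sequence of blocks. This segment begins with $D_{C_0}$ and involves only knots chosen before $J$. Expanding every $X(J)$ in this way, repeatedly, we write \eqref{two} as the union of $W_r$, $X(C)$, and copies of
$$B,\qquad G,\qquad X(8_{17}),\qquad X(C_0),\qquad X(A_{r'})\textup{ with } r'\in R.$$
All of these are irreducible with incompressible boundary, none is $T^2\times I$, and every gluing torus has a copy of $B$ on at least one side. By (\ref{jsj}), the gluing tori are JSJ tori, and we may assume that $h$ respects the JSJ decompositions.

By (\ref{markers}), exactly one JSJ piece is homeomorphic to $X(C)$, so $h$ takes it to its counterpart. Likewise, the JSJ pieces homeomorphic to $X(C_0)$ are exactly the copies listed above. Each such copy is attached to a copy of $B$. Of the other two boundary tori of this $B$, one leads toward $X(C)$. The other cuts off $W_r$ if the copy lies in the first block of the chain \eqref{two}, and cuts off some $X(A_{r'})$ otherwise. By \eqref{different}, $h$ takes the copy of $X(C_0)$ in the first block to its counterpart.

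The JSJ tori that separate this copy of $X(C_0)$ from $X(C)$ are linearly ordered, and $h$ preserves the order. They consist of $\partial X(C_0)$, the tori between consecutive blocks, $\partial X(C)$, and those JSJ tori of the blocks $G$ and $G^*$ that separate left from right. This list is the same for $\eps$ and $\eps'$. Hence $h$ takes each block of each stage to the corresponding block, preserving left and right. Within a block $D_J$, it therefore preserves $B$ and $X(J)$.

We may now regard $h$ as giving a self-homeomorphism of $X(C)$ and of each piece $G$, $G^*$, $B$, $X(J)$ in each stage, preserving every boundary torus. On such a torus, the longitude of the piece generates the kernel of the map to the first homology of the piece, since all linking numbers vanish. So the longitude is preserved up to sign. The meridian is, up to sign, the longitude of the neighboring piece, so it is also preserved up to sign. Each of these self-homeomorphisms therefore extends to $S^3$, preserving the relevant knot or link. Since $C$ is chiral, $h$ is orientation-preserving. Consequently $h$ acts on each boundary torus of each piece by a sign $\pm1$, measured in the meridian and longitude of that piece. The signs on the two sides of a gluing torus agree, except that along $T_i$ they differ by the factor $\eps_i\eps_i'$.

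It remains to compute the signs in the $i$th stage. By (\ref{rigid}), the sign on the right torus of $G$ is $+1$. Each of the knots $J_1,\dots,J_N$ is non-invertible, so the sign on the boundary of each $X(J_j)$ is $+1$. By (\ref{borromean}), the three signs on a copy of $B$ have product $+1$, so the left and right signs of each $D_{J_j}$ agree. The sign on the left side of $T_i$ is therefore $+1$.

The piece on the right side of $T_i$ is $G^*$ if $i<s$, and is $X(C)$ if $i=s$. Its sign along $T_i$ is also $+1$, by (\ref{rigid}) in the first case and because $C$ is non-invertible in the second. Thus $\eps_i\eps'_i=1$ for every $i$, and $\eps=\eps'$. Any $m$ of the knots $K_\eps$ now give the theorem. \qed

\end{document}
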